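\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}_2}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Chern's conjecture for Kleinian affine four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
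We prove that every closed manifold which is the quotient of a domain in $\bR^4$ by a group of affine transformations has zero Euler characteristic. This is Chern's conjecture for Kleinian affine manifolds in dimension four, with no assumption of completeness, convexity or parallel volume. The proof rests on a Lefschetz formula for vector fields depending on two points, valid in every even dimension. We construct a symmetric field of this kind from an invariant convex cone of tensors, and conclude by a parity argument.
\end{abstract}
\maketitle

\section{Introduction}

On a closed oriented manifold $M$ of dimension $2m$, the Gauss-Bonnet formula
\[
(2\pi)^m\chi(M)=\int_M\Pf(R)
\]
holds for the curvature of every metric connection on $TM$. Up to sign, the metric may have any signature. So if such a connection is flat, then $\chi(M)=0$. A connection which preserves no metric has no Pfaffian, and the argument breaks down. Around 1955, Chern conjectured that the conclusion nevertheless holds when the flat connection is torsion-free, that is, for closed \emph{affine} manifolds.

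An affine manifold is called \emph{Kleinian} if it has the form $\Omega/\Gamma$, where $\Omega\subset\bR^n$ is a connected open set and $\Gamma$ is a group of affine transformations acting freely and properly discontinuously on $\Omega$. The complete manifolds (where $\Omega=\bR^n$), the convex ones, and the Hopf manifolds are all Kleinian. Kostant and Sullivan \cite{KS} proved Chern's conjecture for $\Omega=\bR^n$. We remove this restriction on the domain in dimension four, the lowest in which the conjecture is open.

\begin{theorem}\label{main}
Every closed Kleinian affine manifold of dimension $4$ has zero Euler characteristic.
\end{theorem}

The domain may have arbitrary topology and a fractal boundary, and $\Gamma$ is not assumed to preserve any tensor. We do not prove the conjecture for non-Kleinian manifolds, nor in higher dimensions.

Chern's proof of the Gauss-Bonnet formula localizes the Euler class at the zeros of a vector field. We work instead with vector fields depending on two points, i.e., with sections over the space of pairs $(\Omega\times\Omega)/\Gamma$. On a Kleinian manifold, the field $y-x$ vanishes precisely on the diagonal. When $\chi(M)\neq0$, this forces every two-point field with compact zero set to have degree $1$. We shall construct such a field which is symmetric in $x$ and $y$, and show that its degree cannot be odd.

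The paper is organized as follows. Section \ref{sprel} collects the known results that we use. In Section \ref{spairs} we prove the Lefschetz formula on the space of pairs and the parity criterion (theorems \ref{lef} and \ref{par}), in all even dimensions. In Section \ref{shol} we show that the holonomy of a four-dimensional counterexample is, up to scalars and translations, discrete and Zariski dense in $\SL_4(\bR)$ or $\Sp_4(\bR)$. In Section \ref{splanes} we study the affine planes disjoint from $\Omega$, and deduce a positivity property of the eigenvalues of the holonomy. This yields an invariant convex cone, from which the symmetric field is built in Section \ref{ssym}.

\subsubsection*{Historical note}
Chern's transgression argument \cite{Ch1} was adapted to indefinite metrics by Chern himself \cite{Ch2}; see also Avez \cite{Av}. Moroianu \cite{Mor} constructed transgressions of all orders for connections preserving a metric of any signature. For affine surfaces the conjecture is a theorem of Benz\'ecri \cite{Bz}, and Milnor \cite{Mi} showed that on surfaces the torsion plays no role. It does in higher dimensions, by the examples of Smillie \cite{Sm}. Besides the complete case, the conjecture is known under amenability hypotheses on the holonomy (Hirsch and Thurston \cite{HT}), for manifolds which are locally products of surfaces (Bucher and Gelander \cite{BG}), and in the presence of a parallel volume form (Klingler \cite{Kl}). Proofs of the whole conjecture have been announced in preprints, e.g.\ \cite{Co}. As far as we know it is still regarded as open, and we do not use them. Kleinian affine manifolds have recently been studied by Diaf, Galiay and Hanounah \cite{DGH1,DGH2} in connection with the Markus conjecture.

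Several ingredients of our proof have classical models. The study of the boundary of $\Omega$ through degenerating sequences in the holonomy goes back to Carri\`ere \cite{Ca}. The sign obstruction in Section \ref{splanes} is reminiscent of Margulis' opposite sign lemma \cite{Ma1}, and its proof uses a minimal set argument familiar from the work of Guivarc'h and his collaborators, e.g.\ \cite{GS}. Benoist's theory of Zariski dense groups is used throughout.

\section{Flat bundles and Zariski dense groups}\label{sprel}

\subsection{The Euler class}
The Euler class $e$ of oriented bundles is multiplicative in exact sequences, and it is not affected by tensoring with an oriented line bundle.

\begin{lem}\label{van}
The real Euler class of an oriented flat bundle vanishes if the rank is odd, or if the holonomy preserves one of the following: a complex structure, a nondegenerate quadratic form up to positive scalars, or a lattice.
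\end{lem}

The case of a complex structure is Chern-Weil theory, that of a quadratic form follows from the Pfaffian formula \cite{Av,Ch2}, and that of a lattice is due to Sullivan \cite{Su}.

The real Euler class of a flat bundle of rank $2$ is a universal multiple of the pull-back of the area form of $\bH^2$ by an equivariant map. In particular its square is zero.

\subsection{Zariski dense groups}
We order the eigenvalues of a $4\times4$ matrix so that $|\lambda_1|\geq\ldots\geq|\lambda_4|$, and its singular values so that $s_1\geq\ldots\geq s_4$. The matrix is \emph{loxodromic} if the $|\lambda_j|$ are distinct. For an affine map, these notions refer to the linear part.

Let $H$ be $\SL_4(\bR)$, or the group $\Sp_4(\bR)$ of the form $e^1\wedge e^4+e^2\wedge e^3$. Its flag manifold is the $H$-orbit of the standard full flag $F_1\subset F_2\subset F_3$. Let $\mathfrak a$ be the space of diagonal matrices in the Lie algebra of $H$.

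\begin{theorem}[Benoist \cite{B1,B2}]\label{ben}
Let $\Delta\subset H$ be a Zariski dense subgroup. Consider the vectors $(\log|\lambda_j(\delta)|)_j\in\mathfrak a$, where $\delta$ runs over the loxodromic elements of $\Delta$.
\begin{enumerate}
\item The closure of the union of the rays through these vectors is a convex cone with nonempty interior.
\item These vectors generate a dense subgroup of $\mathfrak a$.
\item The closure $\cL$ of the set of attracting flags of these elements is a minimal $\Delta$-invariant closed set, and its nonempty open subsets are Zariski dense in the flag manifold.
\end{enumerate}
\end{theorem}

We call $\cL$ the \emph{limit set}. A linear map is \emph{proximal} if it has a unique eigenvalue of maximal modulus and this eigenvalue is simple. A \emph{proper cone} is a closed convex cone with nonempty interior which contains no line.

\begin{theorem}[Benoist {\cite[Prop.\ 1.1]{B3}}]\label{cone}
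Suppose that an irreducible real linear group contains a proximal element, and that the leading eigenvalue of each of its proximal elements is positive. Then the group preserves a proper cone.
\end{theorem}

We also need two facts about discrete subgroups.
\begin{itemize}
\item \emph{Auslander's theorem} \cite[Thm.\ 8.24]{Ra}. If $\Gamma$ is a discrete subgroup of a connected Lie group, then the closure of its image modulo the radical has solvable identity component. Hence this image is discrete if it is Zariski dense.
\item \emph{Margulis' vanishing theorem} (\cite[Ch.\ IX]{Ma2}, see also \cite{St}). If $\Gamma$ is an irreducible cocompact lattice in $\PSL_2(\bR)\times\PSL_2(\bR)$, then $H^1(\Gamma;W)=0$ for every finite-dimensional real representation $W$.
\end{itemize}

\section{Euler classes on the space of pairs}\label{spairs}

In this section $M=\Omega/\Gamma$ is a closed oriented Kleinian manifold of even dimension $n$, with $\Omega\subset V=\bR^n$. Set
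\[
Y=(\Omega\times\Omega)/\Gamma .
\]
The first projection $\pr_1:Y\to M$ is a fiber bundle with fiber $\Omega$, and the diagonal is a copy of $M$ inside $Y$. The \emph{degree} of a class $U\in H^n_c(Y;\bZ)$ is its integral over a fiber.

\begin{theorem}\label{lef}
For every $U\in H^n_c(Y;\bZ)$, the integral of $U$ over the diagonal equals $\deg(U)\chi(M)$.
\end{theorem}

\begin{proof}
The map $(x,y)\mapsto y-x$ is equivariant with respect to the linear holonomy, so it defines a section of $\pr_1^*TM$ over $Y$. This section vanishes transversely, and only along the diagonal. Hence the diagonal is Poincar\'e dual to $\pr_1^*e(TM)$, and
\[
\int_MU=\int_YU\cup\pr_1^*e(TM)=\deg(U)\chi(M).\qedhere
\]
\end{proof}

\begin{theorem}\label{par}
Assume that $\Gamma$ is torsion-free. Let $\cP$ be an invariant open convex subset of a finite-dimensional real representation of $\Gamma$, such that the action on $\cP$ is proper. Let $W$ be a representation such that $(\Omega\times W)/\Gamma$ is isomorphic to $TM$ as a vector bundle. Suppose that there is a continuous equivariant map $\sigma:\cP\times\cP\to W$ such that
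\begin{enumerate}
\item[(S1)] $\sigma(p,q)=\sigma(q,p)$ for all $p,q$;
\item[(S2)] for every compact $K\subset\cP$, there are only finitely many $\gamma\in\Gamma$ such that $\sigma$ has a zero in $K\times\gamma K$.
\end{enumerate}
Then $\chi(M)=0$.
\end{theorem}

\begin{proof}
Suppose $\chi(M)\neq0$. Choose a continuous equivariant map $f:\Omega\to\cP$, and denote also by $f$ the induced map $M\to\cP/\Gamma$. By (S2), the section $\sigma(f(x),f(y))$ of the bundle $(\Omega\times\Omega\times W)/\Gamma\to Y$ has compact zero set. It therefore defines a relative Euler class $U\in H_c^n(Y;\bZ)$, whose integral over the diagonal is $\chi(M)$. By Theorem \ref{lef},
\begin{equation}\label{deg1}
\deg(U)=1.
\end{equation}

We claim that $f_*[M]=0$ in $H_n(\cP/\Gamma;\bF)$. Let $\iota$ be the involution of $Y$ exchanging $x$ and $y$. Since $\Gamma$ is torsion-free, its fixed set is the diagonal. By (S1), the bundle and its section descend to $Y/\iota$, and so does $U$. The map
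\begin{align*}
\mu:Y\to\cP/\Gamma,&&\mu(x,y)=\tfrac12(f(x)+f(y))
\end{align*}
also descends to $Y/\iota$, and it is homotopic to $f\circ\pr_1$. For $c\in H^n(\cP/\Gamma;\bF)$, the class $U\cup\mu^*c$ is thus pulled back from $H^{2n}_c(Y/\iota;\bF)$. The quotient map is two-to-one outside the diagonal, so it annihilates the fundamental class modulo $2$. Hence
\[
0=\langle U\cup\mu^*c,[Y]\rangle=\deg(U)\,\langle c,f_*[M]\rangle\in\bF ,
\]
and the claim follows from \eqref{deg1}.

Choose a finite singular $\bF$-chain in $\cP/\Gamma$ bounding the image of a fundamental cycle of $M$. Its full lift is a locally finite chain bounding $f_*[\Omega]$, contained in $\Gamma K$ for some compact $K\subset\cP$. Fix $x\in\Omega$. By (S2), the map $\sigma(f(x),\cdot):\Gamma K\to W$ has compact zero set. It pulls back the generator of $H^n(W,W\setminus\{0\};\bF)$ to a class $u\in H^n_c(\Gamma K;\bF)$. Then $\deg(U)\equiv\langle u,f_*[\Omega]\rangle=0$ modulo $2$, contradicting \eqref{deg1}.
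\end{proof}

\section{The holonomy group in dimension four}\label{shol}

From here until the end of Section \ref{ssym}, we let $V=\bR^4$ and we assume that
\[
M=\Omega/\Gamma\ \text{ is a closed Kleinian manifold with }\ \chi(M)\neq0.
\]
The group $\Gamma$ is finitely generated and discrete in the affine group. Our assumption persists when $\Gamma$ is replaced by a subgroup of finite index. Using Selberg's lemma, we may thus suppose that $\Gamma$ is torsion-free and contained in the identity component $G$ of its real Zariski closure. All flat subquotients of $TM$ are then oriented, and their real Euler classes are nonzero. In particular, $V$ has no invariant linear subspace of odd dimension.

\begin{lem}\label{noaff}
The group $\Gamma$ preserves no proper affine subspace of $V$.
\end{lem}

\begin{proof}
Such a subspace $A$ has dimension $0$ or $2$; let $\vec A$ be its direction. The map $x\mapsto x-A\in V/\vec A$ defines a section of a quotient bundle of $TM$, vanishing transversely on $N=(\Omega\cap A)/\Gamma$. The subbundle defined by $\vec A$ restricts to $TN$, so $\chi(M)=\chi(N)$. If $A$ is a point, then $N$ is empty because $\Gamma$ is infinite and acts freely. If $A$ is a plane, then $N$ is a union of closed affine surfaces, so $\chi(N)=0$ by \cite{Bz}.
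\end{proof}

\begin{lem}\label{types}
The group $G$ contains all translations, and one of the following holds.
\begin{enumerate}
\item[(I)] The linear parts of the elements of $\Gamma$, rescaled by positive factors to have determinant $1$, form a Zariski dense subgroup of $H=\SL_4(\bR)$ or $H=\Sp_4(\bR)$.
\item[(II)] The linear parts preserve a plane $V_1$, and their projective actions on $V_1$ and $V_2=V/V_1$ form a Zariski dense subgroup of $H=\PSL_2(\bR)\times\PSL_2(\bR)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $V$ is irreducible. By Lemma \ref{van} it has no invariant complex structure, so it is absolutely irreducible. The derived group of the linear part of $G$ is then $\SL_4(\bR)$, $\Sp_4(\bR)$, $\mathrm{SO}_0(p,q)$, or $\SL_2(\bR)$ acting on binary cubics. The third case is excluded by Lemma \ref{van}. In the fourth, $e(TM)$ is a multiple of the square of the Euler class of a flat plane bundle, hence zero. So (I) holds. The translations in $G$ form a submodule of $V$. If it were zero, $G$ would be reductive and would fix a point, contradicting Lemma \ref{noaff}.

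Otherwise $V$ has two irreducible constituents $V_1,V_2$ of dimension $2$, and $e(V_1)e(V_2)\neq0$. Neither of them has an invariant complex structure, so each projective image is Zariski dense in $\PSL_2(\bR)$. If the joint image were not Zariski dense, it would lie in the graph of an automorphism, giving $e(V_1)e(V_2)=\pm e(V_1)^2=0$. So (II) holds. Take the origin at a fixed point of a Levi subgroup of $G$, and split $V=V_1\oplus V_2$ under this subgroup. The Lie algebra $\mathfrak u$ of the unipotent radical is a sum of some of the pairwise non-isomorphic irreducible modules $V_1$, $V_2$, $\Hom(V_2,V_1)$. If $V_2\not\subset\mathfrak u$, then $G$ preserves the affine plane $V_1$. If $V_2\subset\mathfrak u$ but $V_1\not\subset\mathfrak u$, then $\mathfrak u=V_2$, since $[\Hom(V_2,V_1),V_2]=V_1$; so $G$ preserves $V_2$. By Lemma \ref{noaff}, $V\subset\mathfrak u$.
\end{proof}

In both cases we write $\gamma\mapsto\bar\gamma$ for the homomorphism $\Gamma\to H$.

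\begin{lem}\label{disc}
This homomorphism is injective and has discrete image.
\end{lem}

\begin{proof}
Discreteness follows from Auslander's theorem. Let $N$ be the kernel, and $G_u$ the unipotent radical of $G$, so that $[\Gamma,N]\subset N\cap G_u$. We use twice the fact that the group $V$ of translations is its own centralizer. If $N\cap G_u$ is trivial, then $N$ is central in $G$, hence contained in $V$, hence trivial.

Otherwise, the center $Z$ of $N\cap G_u$ is a lattice in its Zariski closure $Z_\bR$, which is a nonzero vector group normal in $G$. The subspace $V'=Z_\bR\cap V$ is nonzero, for otherwise $Z_\bR$ would commute with $V$. The quotient $Z_\bR/V'$ is either zero or, in case (II), the absolutely irreducible module $\Hom(V_2,V_1)$. In the latter case $V'\otimes\bC$ is the largest $\Gamma$-submodule of $Z\otimes\bC$ with no constituent of dimension $4$, so it is stable under all automorphisms of $\bC$. In either case $V'$ is a rational subspace, and $Z\cap V'$ is an invariant lattice in $V'$. This contradicts Lemma \ref{van}.
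\end{proof}

\begin{prop}\label{notII}
Case {\rm(II)} does not occur.
\end{prop}

\begin{proof}
The nonzero class $e(V_1)e(V_2)$ is a multiple of the pull-back of the volume form of $(\bH^2\times\bH^2)/\Gamma$. This manifold is therefore compact, and $\Gamma$ is a cocompact lattice. If it is irreducible, then $H^1(\Gamma;V)=0$, so $\Gamma$ has a fixed point, which is impossible.

We may thus assume that $\Gamma=\Gamma_1\times\Gamma_2$, where $\Gamma_i$ acts irreducibly on $V_i$ and by scalars on the other constituent. By the K\"unneth formula, $H^1(\Gamma;\Hom(V_2,V_1))=0$, so $V=V_1\oplus V_2$ as a module. Also
\[
H^1(\Gamma;V_1)=H^1(\Gamma_1;V_1)\otimes H^0(\Gamma_2;\bR_\psi),
\]
where $\psi$ is the character by which $\Gamma_2$ acts on $V_1$. The $V_1$-component of the translation cocycle is nonzero in cohomology, by Lemma \ref{noaff}. So $\psi$ is trivial, and this component is cohomologous to a cocycle pulled back from $\Gamma_1$. The same holds with the indices exchanged. For a suitable origin, the action is therefore the product of affine actions of $\Gamma_i$ on $V_i$.

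Every point of $\Omega$ has a product neighborhood disjoint from its nontrivial translates. Hence every point of $\Omega_2=\pr_2(\Omega)\subset V_2$ has a neighborhood disjoint from its nontrivial $\Gamma_2$-translates. So the orbits of $\Gamma_2$ in $\Omega_2$ are free, closed and discrete. Consequently the leaves of the foliation of $M$ parallel to $V_1$ are compact and have trivial holonomy. By Reeb stability they are the fibers of a fiber bundle. They are closed affine surfaces, so $\chi(M)=0$, a contradiction.
\end{proof}

\section{Planes in the complement of the domain}\label{splanes}

We are now in case (I). Set $X=V\setminus\Omega$, a closed invariant set.

\begin{lem}\label{nohyp}
The set $X$ contains no affine hyperplane.
\end{lem}

\begin{proof}
Otherwise $\Omega$ lies in a half-space. The linear forms which are bounded above on $\Omega$ then form a nonzero invariant convex cone in $V^*$. By irreducibility, either this cone is all of $V^*$, or its closure is a proper cone. In the first case $\Omega$ is bounded and $\Gamma$ fixes its barycenter. In the second case a partition of unity produces a nowhere vanishing $1$-form on $M$. Both are impossible.
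\end{proof}

The linear part of $[\Gamma,\Gamma]$ is Zariski dense in $H$. The cone in Theorem \ref{ben}(1) is stable under $(x_1,x_2,x_3,x_4)\mapsto-(x_4,x_3,x_2,x_1)$, so its interior contains a vector $(x,y,-y,-x)$ with $x>y>0$. Hence there is a loxodromic element $a\in\Gamma$ with
\[
|\lambda_2(a)|>1>|\lambda_3(a)|.
\]
We take its fixed point as the origin. Let $x$ lie in the contracting plane of $a$, and $y$ in the expanding plane. Then $x+a^{-j}y\to x$ and $a^j(x+a^{-j}y)\to y$. By properness, $x$ and $y$ cannot both lie in $\Omega$. So one of these two planes, which we call $W_0$, is contained in $X$. When $H=\Sp_4(\bR)$, both planes are Lagrangian. By Zariski density, each of them has a $\Gamma$-translate transverse to any prescribed plane.

\subsection{Limits of graphs}
The next result is where the compactness of $M$ enters the dynamics.

\begin{prop}\label{s2}
We have $\inf_{\gamma\in\Gamma}s_2(\gamma)=0$.
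\end{prop}

\begin{proof}
Let $\cR$ be the closure of the set of graphs $\{(x,\gamma x);x\in V\}$, $\gamma\in\Gamma$, in the Grassmannian of $4$-dimensional affine subspaces of $V\times V$. It is invariant under $\Gamma\times\Gamma$. For $R\in\cR$ set
\begin{align*}
A(R)=\pr_2(R),&&K(R)=\{v\in V;\ (0,v)\text{ is parallel to }R\}.
\end{align*}
Call $R$ \emph{admissible} if it meets $\Omega\times V$.

We first show that
\begin{equation}\label{dimK}
\dim K(R)\leq1\quad\text{for every admissible }R.
\end{equation}
Let $R$ be the limit of the graphs of $\gamma_i$, and let $(x_i,\gamma_ix_i)\to(x,y)$ with $x\in\Omega$. If $K(R)$ contains a plane $P$, then there are planes $P_i\to P$ on which the linear part of $\gamma_i^{-1}$ tends to zero. Choose $W\in\Gamma W_0$ transverse to $P$. It meets $\gamma_ix_i+P_i$ at a point $w_i$, and these points are bounded. Then $\gamma_i^{-1}w_i\in X$ converges to $x$, a contradiction.

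Suppose now that $s_2$ is bounded below by a positive constant. Then $\dim A(R)\geq2$ for all $R\in\cR$. Choose an admissible $R$ minimizing $\dim A(R)-\dim K(R)$, and write $A=A(R)$. The set
\[
O=\pr_2\big(R\cap(\Omega\times V)\big)
\]
is nonempty and open in $A$. We claim that it is closed. Let $(x_j,y_j)\in R$ with $x_j\in\Omega$ and $y_j\to y$. By cocompactness, along a subsequence there are $\delta_j\in\Gamma$ such that $\delta_jx_j\to x'\in\Omega$ and $R_j=(\delta_j\times1)R$ converges to some $R'\ni(x',y)$. This $R'$ is admissible, with $A(R')\subset A$ and $K(R')\supset K(R)$. By minimality, $A(R')=A$. So the linear parts of the projections $R_j\to A$ have uniformly bounded right inverses. Since $O=\pr_2(R_j\cap(\Omega\times V))$, the set $O$ contains a ball of $A$ of fixed radius around $y_j$ for all large $j$. Hence $y\in O$, and therefore $O=A$.

Let $b$ be a conjugate of $a$ in $\Gamma$ whose contracting direction $E^s$ satisfies $E^s+\vec A=V$. The contracting affine plane of $b$ meets $A$ at some point $y$, and $(x,y)\in R$ for some $x\in\Omega$. Since $b^jy$ converges, a subsequence of $(1\times b^j)R$ converges to an admissible $R''$. Let $u$ be a vector in the expanding direction of $b$, and let $b$ act on vectors by its linear part. As $b^{-j}u\to0$, there are $v_j\in\vec A$ with $v_j\to0$ and $v_j-b^{-j}u\in E^s$. Then $b^jv_j\to u$. There are also $w_j\to0$ such that $(w_j,v_j)$ is parallel to $R$. Hence $u\in K(R'')$. Thus $\dim K(R'')\geq2$, contradicting \eqref{dimK}.
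\end{proof}

\begin{cor}\label{far}
The orbit $\Gamma W_0$ contains planes arbitrarily far from the origin.
\end{cor}

\begin{proof}
Suppose that all these planes meet a ball $D$. Then they all meet $\delta D$ for every $\delta\in\Gamma$. Choose $\delta_i$ with $s_2(\delta_i)\to0$. The set $\delta_iD$ lies within distance $o(1)$ of a line, and we may assume that these lines converge to a projective line $\ell\subset\bR\mathbb P^4$. The projective closure of $\gamma W_0$ then meets $\ell$ for every $\gamma\in\Gamma$, hence for every $\gamma\in G$. This is false, since $G$ contains $H$ and all translations.
\end{proof}

\subsection{The sign of the third eigenvalue}

\begin{prop}\label{pos}
If $\gamma\in\Gamma$ satisfies $|\lambda_2(\gamma)|>|\lambda_3(\gamma)|>|\lambda_4(\gamma)|$, then $\lambda_3(\gamma)>0$.
\end{prop}

\begin{proof}
Let $\cZ$ be the space of affine planes $P+v$, where $P$ belongs to the $H$-orbit of $W_0$ and $v\notin P$. Homotheties make $\cZ$ into a principal $\bR^*$-bundle over a compact $H$-homogeneous manifold of flags $P\subset P+\bR v$. We let $\Gamma$ act on $\cZ$ through its linear part.

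Set $\tau=\lambda_3(a)^2\in(0,1)$. Let $\cW\subset\cZ$ be the set of limits of sequences $\tau^{N_j}W_j$, with $W_j\in\Gamma W_0$ and integers $N_j\to\infty$. It is closed, invariant under $\Gamma\times\tau^\bZ$, and nonempty by Corollary \ref{far}. Since $\cZ/\tau^\bZ$ is compact, $\cW$ contains a minimal nonempty closed $\Gamma\times\tau^\bZ$-invariant subset $\cW_0$. Consider the closed subgroup
\[
T=\{t\in\bR^*;\ t\cW_0=\cW_0\}.
\]

An element $\gamma$ as in the statement has an attracting fixed flag in the base of $\cZ$, with Zariski open basin. The image of $\cW_0$ in the base is closed and $\Gamma$-invariant, so by Zariski density it contains this flag. On the fiber over it, $\gamma$ acts by the scalar $\lambda_3(\gamma)$. Hence $\lambda_3(\gamma)\cW_0$ meets $\cW_0$, and by minimality $\lambda_3(\gamma)\in T$. Theorem \ref{ben}(2), applied to $[\Gamma,\Gamma]$, shows that $T$ contains all positive numbers.

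Suppose that $\lambda_3(\gamma)<0$ for some such $\gamma$, so that $T=\bR^*$. Write $V=P\oplus L\oplus Q$, where $P$ is the expanding plane of $a$, and $L,Q$ are its third and fourth eigenlines. Then $\cW$ contains $P+v$ for every nonzero $v\in L$. Let $\tau^{N_j}W_j\to P+v$. The plane $W_j$ meets $L\oplus Q$ at a point $\tau^{-N_j}(v+o(1))$, whose image under $a^{2N_j}$ tends to $v$. The direction of $a^{2N_j}W_j$ tends to $P$. So $P+v\subset X$. It follows that $X$ contains the hyperplane $P\oplus L$, contradicting Lemma \ref{nohyp}.
\end{proof}

\section{A symmetric two-point field}\label{ssym}

In this section $\Gamma$ acts on all tensors through $\gamma\mapsto\bar\gamma\in H$. We denote by $\cL$ the limit set of its image, and we identify $\Lambda^4V$ with $\bR$.

\subsection{The invariant cone}
A \emph{flag tensor} is a nonzero element $w\otimes z\in\Lambda^2V\otimes\Lambda^3V$ with $w$ decomposable and $z=w\wedge v$ for some $v\in V$. Let $\bE\subset\Lambda^2V\otimes\Lambda^3V$ be the irreducible $H$-module with highest weight vector $(e_1\wedge e_2)\otimes(e_1\wedge e_2\wedge e_3)$. Elements of $\Lambda^2V\otimes V$ define linear forms on $\bE$ by the invariant pairing
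\[
\langle w\otimes z,\omega\otimes v\rangle=(w\wedge\omega)(z\wedge v).
\]

An element of $H$ is proximal in $\bE$ if and only if $|\lambda_2|>|\lambda_3|>|\lambda_4|$, and its leading eigenvalue is then $(\lambda_1\lambda_2)^2\lambda_3$. By Proposition \ref{pos} and Theorem \ref{cone}, $\Gamma$ preserves a proper cone in $\bE$. An invariant proper cone meets the attracting line of every proximal element. So for each $F\in\cL$, it meets the line $\Lambda^2F_2\otimes\Lambda^3F_3$ in a ray. Let $C$ be the closed convex hull of these rays. It is again an invariant proper cone, by irreducibility. For the same reason as above, the line $\Lambda^2F_2\otimes F_1$ contains a ray of linear forms which are nonnegative on $C$, for each $F\in\cL$. We write $C^\circ$ for the interior of $C$.

\subsection{Divergent sequences}\label{sdiv}
Let $\gamma_i$ be distinct elements of $\Gamma$. By Lemma \ref{disc}, $\bar\gamma_i\to\infty$ in $H$. Use the Cartan decomposition, pass to a subsequence, and absorb bounded factors. We obtain
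\begin{align*}
\bar\gamma_i=k_id_ik_i',&&d_i=\mathrm{diag}(s_1,s_2,s_3,s_4)\in H,
\end{align*}
where $k_i\to k$ and $k_i'\to k'$ in $H$, and each ratio $s_j/s_{j+1}$ either equals $1$ for all $i$ or tends to infinity. We suppress the dependence of the positive numbers $s_j$ on $i$. The limits
\begin{align*}
\pi=\lim\,(s_1^2s_2^2s_3)^{-1}d_i,&&\pi'=\lim\,(s_4^2s_3^2s_2)\,d_i^{-1}
\end{align*}
are coordinate projections of $\Lambda^2V\otimes\Lambda^3V$, and they are nonzero on $\bE$.

\begin{lem}\label{flagt}
Let $\Theta\in k^{-1}C^\circ$ and $\Theta'\in k'C^\circ$. If $s_2/s_4\to\infty$, then $\pi\Theta'$ is a flag tensor. If $s_1/s_3\to\infty$, then $\pi'\Theta$ is a flag tensor.
\end{lem}

\begin{proof}
The nonzero endomorphism $k\pi k'$ of $\bE$ maps $C$ into itself. Since $C$ contains no line, it cannot vanish at an interior point. So $\pi\Theta'\neq0$. If $s_2/s_3\to\infty$, the image of $\pi$ lies in $(e_1\wedge e_2)\otimes(e_1\wedge e_2\wedge V)$. If $s_3/s_4\to\infty$, it lies in $\Lambda^2\langle e_1,e_2,e_3\rangle\otimes(e_1\wedge e_2\wedge e_3)$. All nonzero elements of these two spaces are flag tensors. The second assertion is the first one applied to $\gamma_i^{-1}$.
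\end{proof}

Suppose now that
\begin{align}\label{middle}
s_1/s_2\to\infty,&&s_2=s_3,&&s_3/s_4\to\infty,
\end{align}
and let $B=\langle e_2,e_3\rangle$. Define linear maps $\nu,\nu':\bE\to B$ by
\begin{align*}
\pi\Theta=(e_1\wedge\nu(\Theta))\otimes(e_1\wedge e_2\wedge e_3),&&
\pi'\Theta=(e_4\wedge\nu'(\Theta))\otimes(e_4\wedge e_2\wedge e_3).
\end{align*}

\begin{lem}\label{indep}
Assume \eqref{middle}. For $\Theta\in k^{-1}C^\circ$ and $\Theta'\in k'C^\circ$, the vectors $\nu(\Theta')$ and $\nu'(\Theta)$ are linearly independent.
\end{lem}

\begin{proof}
For $F\in k'\cL$, choose a generator $\Theta_F\in k'C$ of $\Lambda^2F_2\otimes\Lambda^3F_3$, and a generator $\Phi_F$ of $\Lambda^2F_2\otimes F_1$ which is nonnegative on $k'C$. Set $\nu_F=\nu(\Theta_F)$, and let $(e_1\wedge u_F)\otimes e_1$ be the component of $\Phi_F$ in $(e_1\wedge B)\otimes e_1$. For $F'\in k^{-1}\cL$, define $\Theta'_{F'}$, $\Phi'_{F'}$, $\nu'_{F'}$, $u'_{F'}$ in the same way, using $k^{-1}C$, $\nu'$ and $e_4$.

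Since $\bar\gamma_i^{\pm1}$ preserve $C$, we have $\langle\pi\Theta_F,\Phi'_{F'}\rangle\geq0$ and $\langle\pi'\Theta'_{F'},\Phi_F\rangle\geq0$. In terms of the determinant on $B$, this reads
\begin{align}\label{signs}
\det(\nu_F,u'_{F'})\leq0,&&\det(\nu'_{F'},u_F)\leq0.
\end{align}

Both $e_1\wedge\nu_F$ and $e_1\wedge u_F$ lie in the projection of the line $\Lambda^2F_2$ to $e_1\wedge B$, and both are nonzero for $F$ in a nonempty Zariski open set. Call such flags generic. For them, $\nu_F=\epsilon_Fu_F$ with $\epsilon_F\neq0$. By Theorem \ref{ben}(3), the generic flags are dense in $k'\cL$, and the line $\bR u_F$ takes infinitely many values. Likewise $\nu'_{F'}=\epsilon'_{F'}u'_{F'}$ for generic $F'$.

By \eqref{signs}, $\epsilon_F\epsilon'_{F'}<0$ whenever $u_F$ and $u'_{F'}$ are independent. Given two generic flags in $k^{-1}\cL$, we can choose a generic $F$ for which this independence holds with both. So the sign of $\epsilon'_{F'}$ is constant. By \eqref{signs} again, $\det(\nu_F,\nu'_{F'})=\epsilon'_{F'}\det(\nu_F,u'_{F'})$ does not change sign. By density and convexity, the nonzero bilinear form $\det(\nu(\cdot),\nu'(\cdot))$ does not change sign on $k'C\times k^{-1}C$. Hence it cannot vanish at a pair of interior points.
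\end{proof}

\subsection{Construction of the field}
Let $\cP$ be the set of pairs $(g,\Theta)$, where $g$ is a Euclidean inner product on $V$ and $\Theta\in C^\circ$. It is an open convex cone, and $\Gamma$ acts on it properly by Lemma \ref{disc}. An inner product $g$ defines a linear map
\begin{align*}
\xi_g:\Lambda^2V\otimes\Lambda^3V\to V^*,&&\xi_g(w\otimes z)(v)=g(w\wedge v,z),
\end{align*}
which does not vanish on any flag tensor.

For $p=(g,\Theta)$ and $q=(g',\Theta')$ in $\cP$, let $t_1\geq\ldots\geq t_4$ be the semi-axes of the unit ball of $g'$, measured with $g$. Set
\[
\varphi(p,q)=\max\{0,\ 3\log(t_2/t_4)-\log(t_1/t_4)\},
\]
and define
\begin{equation}\label{sigma}
\sigma(p,q)=\varphi(p,q)\,\xi_g(\Theta')+\varphi(q,p)\,\xi_{g'}(\Theta)\in V^*.
\end{equation}
This map is continuous, equivariant and symmetric. Exchanging $p$ and $q$ replaces $t_2/t_4$ by $t_1/t_3$. Since $(t_2/t_4)(t_1/t_3)\geq t_1/t_4$, at least one of the two weights in \eqref{sigma} is positive whenever $t_1>t_4$.

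\begin{prop}\label{S2}
The map $\sigma$ satisfies condition {\rm(S2)}.
\end{prop}

\begin{proof}
Suppose that $\sigma(p_i,\gamma_iq_i)=0$, where $p_i,q_i$ stay in a compact subset of $\cP$ and the $\gamma_i$ are distinct. With the notation of Section \ref{sdiv}, we may assume that
\begin{align*}
k_i^{-1}p_i=(g_i,\Theta_i)\to(g,\Theta),&&k_i'q_i=(g_i',\Theta_i')\to(g',\Theta'),
\end{align*}
where $\Theta\in k^{-1}C^\circ$ and $\Theta'\in k'C^\circ$. Define
\begin{align*}
\xi_i&=(s_1^2s_2^2s_3)^{-1}\xi_{g_i}(d_i\Theta'_i)\ \longrightarrow\ \xi=\xi_g(\pi\Theta'),\\
\xi_i'&=(s_4^2s_3^2s_2)\,\xi_{g'_i}(d_i^{-1}\Theta_i)\ \longrightarrow\ \xi'=\xi_{g'}(\pi'\Theta).
\end{align*}
After applying $k_i^{-1}$, the two covectors in \eqref{sigma} become positive multiples of $\xi_i$ and of $\xi_i'\circ d_i^{-1}$.

We may assume that each of the two weights is either positive for all $i$ or zero for all $i$. The semi-axes $t_j$ agree with $s_j$ up to bounded factors, and $s_1/s_4\to\infty$. If the first weight is positive, then $s_2/s_4\to\infty$, so $\xi\neq0$ by Lemma \ref{flagt}. If the second is positive, then $s_1/s_3\to\infty$ and $\xi'\neq0$. Since $\sigma$ vanishes, both weights must be positive, and
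\begin{equation}\label{opp}
\xi_i'=-c_i\,\xi_i\circ d_i\qquad\text{with }c_i>0.
\end{equation}

Suppose first that $s_2/s_3\to\infty$. A monomial $w\otimes z$ contributes to $\xi_i(e_j)$ or $\xi_i'(e_j)$ only if $w$ does not contain $e_j$. Comparing eigenvalues of $d_i$, we get
\begin{align}\label{est}
\xi_i(e_j)=O(s_3/s_j)\quad(j=1,2),&&\xi'_i(e_j)=O(s_j/s_2)\quad(j=3,4).
\end{align}
In particular $\xi$ vanishes on $e_1,e_2$, and $\xi'$ vanishes on $e_3,e_4$. Choose $j\in\{3,4\}$ with $\xi(e_j)\neq0$. Evaluating \eqref{opp} on $e_j$ and using \eqref{est} gives $c_i=O(1/s_2)$. Choose $l\in\{1,2\}$ with $\xi'(e_l)\neq0$. Evaluating on $e_l$ gives $1=O(c_is_3)$. So $s_2/s_3$ is bounded, a contradiction.

The remaining possibility is \eqref{middle}. Then $d_i$ is scalar on $B$, so by \eqref{opp} the restrictions of $\xi$ and $\xi'$ to $B$ are linearly dependent. But these restrictions are positive multiples of $\det(\nu(\Theta'),\cdot)$ and $\det(\nu'(\Theta),\cdot)$. This contradicts Lemma \ref{indep}.
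\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\chi(M)\neq0$. By Lemma \ref{types} and Proposition \ref{notII}, a finite cover of $M$ falls under case (I). The flat bundle defined by the action of $\bar\gamma$ on $V^*$ is the tensor product of the cotangent bundle with an oriented line bundle, so it is isomorphic to the tangent bundle. The map \eqref{sigma} satisfies (S1), and also (S2) by Proposition \ref{S2}. Theorem \ref{par} now gives $\chi(M)=0$, a contradiction.
\end{proof}

\section{Closing remarks}

By Selberg's lemma, Theorem \ref{main} extends to proper cocompact actions which are not free: every compact Kleinian affine orbifold of dimension $4$ has zero orbifold Euler characteristic.

The Kleinian hypothesis is essential to our method. For a general affine manifold, the difference of the developed points vanishes also away from the diagonal, so the proof of Theorem \ref{lef} fails. Moreover, the holonomy group need not act properly on any open subset of $V$.

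The dimension is used most seriously in Section \ref{ssym}. In $\bR^4$, every gap between singular values is adjacent to the second or to the third one, and these are precisely the two positions controlled by Proposition \ref{pos}, applied to $\gamma$ and to $\gamma^{-1}$. In higher dimensions, a divergent sequence may have no gap near the corresponding positions. We were not able to construct a symmetric field along such sequences, although theorems \ref{lef} and \ref{par} remain available.

\begin{thebibliography}{99}

\bibitem{Av} A.~Avez, \emph{Formule de Gauss-Bonnet-Chern en m\'etrique de signature quelconque}, C.\ R.\ Acad.\ Sci.\ Paris \textbf{255} (1962), 2049--2051.

\bibitem{B1} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom.\ Funct.\ Anal.\ \textbf{7} (1997), 1--47.

\bibitem{B2} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv.\ Stud.\ Pure Math.\ \textbf{26} (2000), 33--48.

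\bibitem{B3} Y.~Benoist, \emph{Automorphismes des c\^ones convexes}, Invent.\ Math.\ \textbf{141} (2000), 149--193.

\bibitem{Bz} J.-P.~Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull.\ Soc.\ Math.\ France \textbf{88} (1960), 229--332.

\bibitem{BG} M.~Bucher, T.~Gelander, \emph{The generalized Chern conjecture for manifolds that are locally a product of surfaces}, Adv.\ Math.\ \textbf{228} (2011), 1503--1542.

\bibitem{Ca} Y.~Carri\`ere, \emph{Autour de la conjecture de L.~Markus sur les vari\'et\'es affines}, Invent.\ Math.\ \textbf{95} (1989), 615--628.

\bibitem{Ch1} S.S.~Chern, \emph{A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann.\ of Math.\ \textbf{45} (1944), 747--752.

\bibitem{Ch2} S.S.~Chern, \emph{Pseudo-Riemannian geometry and the Gauss-Bonnet formula}, An.\ Acad.\ Brasil.\ Ci.\ \textbf{35} (1963), 17--26.

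\bibitem{Co} M.~Cocos, \emph{Proof of Chern conjecture for flat affine manifolds}, arXiv:1504.04852.

\bibitem{DGH1} F.~Diaf, B.~Galiay, M.~Hanounah, \emph{Completeness of closed Kleinian flat pseudo-Riemannian manifolds of signature $(2,2)$}, arXiv:2601.01276.

\bibitem{DGH2} F.~Diaf, B.~Galiay, M.~Hanounah, \emph{On divisible domains of the flat affine space with parallel volume}, arXiv:2611.19331.

\bibitem{GS} Y.~Guivarc'h, A.N.~Starkov, \emph{Orbits of linear group actions, random walks on homogeneous spaces and toral automorphisms}, Ergodic Theory Dynam.\ Systems \textbf{24} (2004), 767--802.

\bibitem{HT} M.~Hirsch, W.~Thurston, \emph{Foliated bundles, invariant measures and flat manifolds}, Ann.\ of Math.\ \textbf{101} (1975), 369--390.

\bibitem{Kl} B.~Klingler, \emph{Chern's conjecture for special affine manifolds}, Ann.\ of Math.\ \textbf{186} (2017), 69--95.

\bibitem{KS} B.~Kostant, D.~Sullivan, \emph{The Euler characteristic of an affine space form is zero}, Bull.\ Amer.\ Math.\ Soc.\ \textbf{81} (1975), 937--938.

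\bibitem{Ma1} G.A.~Margulis, \emph{Complete affine locally flat manifolds with a free fundamental group}, J.\ Soviet Math.\ \textbf{36} (1987), 129--139.

\bibitem{Ma2} G.A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Mi} J.~Milnor, \emph{On the existence of a connection with curvature zero}, Comment.\ Math.\ Helv.\ \textbf{32} (1958), 215--223.

\bibitem{Mor} S.~Moroianu, \emph{Higher transgressions of the Pfaffian}, arXiv:2011.06538.

\bibitem{Ra} M.S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Sm} J.~Smillie, \emph{Flat manifolds with non-zero Euler characteristics}, Comment.\ Math.\ Helv.\ \textbf{52} (1977), 453--455.

\bibitem{St} A.N.~Starkov, \emph{Vanishing of the first cohomologies for lattices in Lie groups}, J.\ Lie Theory \textbf{12} (2002), 449--460.

\bibitem{Su} D.~Sullivan, \emph{La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe structural $\SL_n(\bZ)$ est nulle}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A \textbf{281} (1975), 17--18.

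\end{thebibliography}

\end{document}
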